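\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{property}{Property}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ord}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Odd}{\mathrm{Odd}}

\title{A $5/3$-Approximation for the Multiple-Depot\\ Traveling Salesman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the metric multiple-depot traveling salesman problem (MD-TSP), a set of clients must be visited at minimum total cost by closed tours, each based at one of $k$ depots.
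For unbounded $k$, the best known polynomial-time approximation ratio is $1+1/\sqrt2\approx1.707$, due to Zhao, Liu, and Xiao.
We give a deterministic combinatorial algorithm with ratio $5/3$.
Each vertex is labeled by its bottleneck distance to the depots.
We construct a forest with a depot in every tree whose cost, plus the largest label in each tree, is at most the optimum.
The construction is a primal-dual process in which a component may keep growing after it reaches a depot.
It stops at a price that we compute by replaying its history with one of its depots growing as well.
To correct parities, we allow long forest edges to be deleted, and we restore connectivity with doubled edges.
The resulting solution costs at most $\frac32\opt+\Lambda$, where $\Lambda$ is the sum over the optimal tours of their largest labels.
Doubling a cheapest rooted spanning forest costs at most $2\opt-2\Lambda$, and the better of the two solutions achieves the ratio $5/3$.
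\end{abstract}

\section{Introduction}\label{sec:intro}
Given a finite metric space, the traveling salesman problem (TSP) seeks a shortest closed tour through all of its points.
The problem is APX-hard~\citep{PY93}.
The algorithm of \citet{Chr76} and \citet{Ser78}, which adds a cheapest parity correction to a minimum spanning tree, has approximation ratio $3/2$.
The best ratio known today, denoted by $\alpha$, is smaller than $3/2$ by a tiny constant~\citep{KKO21}.

In the multiple-depot TSP (MD-TSP), several vehicles share the work.
We are given a complete graph $G=(V,E,c)$ whose vertices are partitioned into a set $J$ of \emph{clients} and a set $D$ of $k\geq1$ \emph{depots}.
The costs $c$ are nonnegative and symmetric, and they obey the triangle inequality.
Every client has to lie on a tour that leaves some depot and returns to that depot.
Not every depot has to be used, and the total cost is to be minimized.
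The case $k=1$ is the TSP.

Doubling a cheapest forest that connects each client to a depot gives a $2$-approximation~\citep{RSD07}.
Replacing the doubling by a cheapest parity correction gives the ratio $2-1/k$ for $k\geq2$, and no better~\citep{XXR11}.
The difficulty is that an optimal tour may contain an odd number of the odd-degree vertices of the forest.
Parity then has to be moved from one optimal tour to another, and half of the optimum does not pay for this.

Ratios close to $3/2$ are known if the running time may be exponential in $k$.
\citet{XR15} obtained $3/2$ in time $|V|^{\OO(k)}$, and \citet{TVZ22} obtained $\alpha+\varepsilon$ in time $|V|^{\OO_\varepsilon(k)}$.
Fixed-parameter algorithms were given by \citet{DKM23}, with ratio $3/2+\varepsilon$, and by \citet{ZSX26}, with ratio $\alpha+\varepsilon$.

The first polynomial-time algorithm with a constant ratio below $2$ for arbitrary $k$ is due to \citet{ZLX26}.
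They choose the forest by a primal-dual process with two growth rates and obtain the ratio $1+1/\sqrt2$.
Since then, \citet{DLPV26} have achieved the ratio $3/2$ for shortest-path metrics of unweighted graphs, and \citet{AR26} have applied the two-speed process to the more general multi-path TSP.
To our knowledge, $1+1/\sqrt2$ has remained the best ratio for the MD-TSP in general metrics.

\subsection{Our Results}
We give a deterministic $5/3$-approximation algorithm for the MD-TSP that runs in $\OO(k|V|^3)$ time (Theorem~\ref{thm:main}).

Let the label $\ell(v)$ be the smallest $s$ such that $v$ can reach a depot along edges of cost at most $s$.
For a forest $\F$, let $R(\F)$ be the sum over its trees of their largest labels.
Let $\Lambda$ be the corresponding sum over the tours of an optimal solution, whose cost is $\opt$.
The algorithm rests on two facts.

First, any spanning forest $\F$ with a depot in every tree can be turned into a solution of cost at most $c(\F)+R(\F)+\frac12\opt+\Lambda$.
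The parity correction may flip the edge from a vertex $v$ to its parent at cost at most $\ell(v)$, however long that edge is.
A short edge is doubled.
A long edge is deleted, and the part that is cut off is reconnected by doubled edges.

Second, we can find such a forest with $c(\F)+R(\F)\leq\opt$.
This is the main step.
We grow dual variables around components, including components that already contain depots.
An optimal solution need not leave such a component, so its growth has to be limited.
We stop it when its dual variables pay for a suitable forest inside it.
This forest is found by \emph{replaying} the history of the component while one of its depots grows too.
The growth of that depot pays for the largest label.

Together, these facts give a solution of cost at most $\frac32\opt+\Lambda$.
Doubling a cheapest forest costs at most $2\opt-2\Lambda$, so one of the two solutions costs at most $\frac53\opt$.
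We do not reach the natural target $3/2$ for all instances.
The first bound does give $3/2+\varepsilon$ whenever there is an optimal solution in which no edge costs more than an $\varepsilon$-fraction of its own tour.

Several ingredients come from earlier work.
Charging the parity correction to the largest label on each optimal tour, and balancing the result against doubling, follow \citet{ZLX26}, whose labels are defined differently.
Their argument in turn uses auxiliary edges between optimal tours, as in \citet{XR15}.
Deleting edges during parity correction goes back to \citet{MS16}, and combining deletion with doubled reconnecting edges to \citet{SvZ19}.
The growth and pruning steps are those of the prize-collecting algorithm of \citet{GW95}, which \citet{HST05} extended to penalties on sets.
\citet{CGRT03} showed that primal-dual trees can be compared with paths without losing a factor of $2$.
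What we add is the objective $c(\F)+R(\F)$, the prices computed by replay that keep it below $\opt$, and the parity correction that matches it.

\section{Preliminaries}\label{sec:prelim}
For a multigraph $H$, we write $V(H)$ for its vertices, $E(H)$ for its edges, $c(H)$ for its cost, and $\Odd(H)$ for its vertices of odd degree.
Edges are always counted with multiplicity.
The cut $\delta(S)$ consists of the edges between $S$ and $V\setminus S$.
A \emph{$U$-join} is a multiset of edges whose odd-degree vertices are precisely those of $U$.
For nonnegative weights, a minimum-weight $U$-join without repeated edges can be found in $\OO(|V|^3)$ time~\citep{EJ73,KV18}.
A \emph{rooted spanning forest} (RSF) is a forest on $V$ in which each tree contains precisely one depot.

\begin{definition}[The MD-TSP]
Given $G=(V,E,c)$, find a collection $\T$ of closed walks, each through a depot, such that every client is visited and the total cost $c(\T)$ is minimum.
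\end{definition}

Suppose that all degrees of a multigraph $H$ on $V$ are even and each component contains a depot.
Taking an Eulerian walk in each component and skipping repeated vertices gives a solution of cost at most $c(H)$.
We call this \emph{shortcutting}.

By the triangle inequality, there is an optimal solution consisting of vertex-disjoint tours $T_1^*,\dots,T_k^*$ with one depot each, where an unused depot forms a tour without edges.
We fix such a solution and call the sets $V_i=V(T_i^*)$ its \emph{parts}.
A set $S\subseteq V$ is \emph{closed} if it is a union of parts, and in that case we put $\opt(S)=\sum_{i:V_i\subseteq S}c(T_i^*)$.
Thus $\opt=\opt(V)$.
If $S$ is not closed, then some optimal tour has at least two edges in $\delta(S)$.

The \emph{label} of $v\in V$ is
\[
\ell(v)=\min\{s\geq0:\text{$G$ has a path from $v$ to a depot whose edges all cost at most $s$}\}.
\]
Depots have label $0$.
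Labels always refer to the whole graph $G$, and they can be computed by Kruskal's algorithm.
We put
\[
\ell(S)=\max_{v\in S}\ell(v)\qquad\text{and}\qquad\Lambda=\sum_{i=1}^k\ell(V_i).
\]

\begin{definition}[Anchored forests]
An \emph{anchored forest} on $S\subseteq V$ is a forest $\F$ with vertex set $S$ in which each tree has a designated depot as its root.
A tree may contain further depots.
We define
\[
R(\F)=\sum_{\text{trees }Q\text{ of }\F}\ell(V(Q))\qquad\text{and}\qquad\Psi(\F)=c(\F)+R(\F).
\]
If $v$ is not a root, then $e_v$ denotes the edge from $v$ to its parent.
\end{definition}

We also use the following standard consequence of Kruskal's algorithm.

\begin{property}\label{prop:kruskal}
Let $A$ be a minimum-weight maximal forest of a multigraph $H$ with weights $w\geq0$.
For $s\geq0$, let $H_s$ be the spanning subgraph formed by the edges of weight at most $s$.
Then the edges of $A$ of weight greater than $s$ form a maximal forest of the multigraph obtained from $H$ by contracting the components of $H_s$.
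Moreover, $w(A)=\int_0^\infty|\{e\in A:w(e)>s\}|\,ds$.
\end{property}

\section{A Primal-Dual Algorithm for the MD-TSP}\label{sec:alg}
Algorithm~\ref{alg:main} computes two solutions.
The first doubles a minimum-cost RSF.
The second starts from an anchored forest $\F$ on $V$ and corrects its parities under the weights
\begin{equation}\label{eq:chat}
\hat c(e)=
\begin{cases}
\min\{c(e),\ell(v)\},&\text{if $e=e_v$ is an edge of $\F$},\\
c(e),&\text{if $e\notin E(\F)$}.
\end{cases}
\end{equation}
If the join contains a forest edge whose weight was lowered in \eqref{eq:chat}, we delete that edge instead of doubling it.

\begin{algorithm}[t]
\small
\caption{A $5/3$-approximation algorithm for the MD-TSP}\label{alg:main}
\textbf{Input:} A metric graph $G=(V,E,c)$ with depot set $D$.\\
\textbf{Output:} A collection of tours visiting all clients.
\begin{algorithmic}[1]
\State Compute the labels $\ell$ and a minimum-cost RSF $\F_0$.
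\State Double the edges of $\F_0$ and shortcut, obtaining $\T_0$.
\State Compute an anchored forest $\F$ on $V$ as in Section~\ref{sec:construction}.\label{line:forest}
\State Compute an $\Odd(\F)$-join $M\subseteq E$ minimizing $\hat c(M)$.\label{line:join}
\State Let $E^-=\{e_v\in M\cap E(\F):c(e_v)>\ell(v)\}$.
\State Compute a cheapest $B\subseteq E$ such that each component of $(V,(E(\F)\setminus E^-)\cup B)$ contains a depot.\label{line:B}
\State Shortcut $(E(\F)\setminus E^-)\uplus(M\setminus E^-)\uplus B\uplus B$, obtaining $\T_1$.\label{line:T1}
\State \Return the cheaper of $\T_0$ and $\T_1$.
\end{algorithmic}
\end{algorithm}

The multigraph in line~\ref{line:T1} arises from $E(\F)\uplus M$ by removing and adding pairs of parallel edges, so its degrees are even.
By the choice of $B$, each of its components contains a depot.
Hence $\T_1$ is feasible.

The construction of $\F$ assigns nonnegative values $y_S$ to the sets of a laminar family.
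The \emph{load} of an edge $e$ is $\sum_{S:e\in\delta(S)}y_S$, and $e$ is \emph{tight} if its load equals $c(e)$.
The \emph{budget} of a set $S$ is
\[
b_y(S)=2\sum_{X\subseteq S}y_X.
\]
We use the same terms and notation for other families of values.

\begin{remark}
The usual cut relaxation of the MD-TSP has a dual variable only for sets without depots, and its integrality gap is $2$~\citep{DKM23,ZLX26}.
Our values $y_S$ may be positive on sets containing depots, so they need not form a solution of that dual.
We compare them directly with the optimal tours.
\end{remark}

\subsection{The Primal-Dual Construction with Replays}\label{sec:construction}
\emph{The main run.}
We maintain a partition of $V$ into \emph{clusters}.
At time $t=0$, the clusters are the singletons and all values are zero.
Each cluster $S$ receives a \emph{price} $p(S)$ when it is created.
If $S$ contains no depot, then $p(S)=\infty$.
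Otherwise, we compute and store an anchored forest $\F_S$ on $S$, as described below, and set $p(S)=\Psi(\F_S)$.
For a single depot $u$, the forest has no edges and $p(\{u\})=0$.

A current cluster $S$ is \emph{active} if $b_y(S)<p(S)$, and \emph{inactive} otherwise.
As time advances, $y_S$ increases at rate $1$ for each active cluster $S$, and no other value changes.
Whenever an edge between two different clusters is tight, we merge the two clusters along that edge and compute the price of their union.
Merges are performed one at a time, regardless of whether the clusters are active, and time does not advance while a merge is possible.
The run ends when no merge is possible and no cluster is active.
Every final cluster $S$ then has a finite price.
The output $\F$ is the union of the forests $\F_S$ over the final clusters.

\emph{The replay.}
Suppose that a merge has just created a cluster $S$ containing a depot.
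For each depot $u\in S$, we go through the main run again, from time $0$ until the creation of $S$, restricted to the vertices of $S$.
This \emph{replay of $(S,u)$} uses fresh values $z$, initially zero.
It maintains a \emph{core} $K$, initially $\{u\}$, which is always a union of current clusters of the main run.
The current clusters contained in $S\setminus K$ are called \emph{ordinary}.
The value $z_K$ always increases at rate $1$.
The value $z_X$ of an ordinary cluster $X$ increases at rate $1$ if $X$ is active at that moment of the main run, and is constant otherwise.
Edges are selected by two rules.
\begin{enumerate}
\item[(a)] Whenever an edge between $K$ and an ordinary cluster $X$ is tight for $z$, select it and add $X$ to the core before time advances.
\item[(b)] Suppose that the main run merges two clusters inside $S$ along an edge $e$.
If both are ordinary, select $e$ and merge them.
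If exactly one is ordinary, select $e$ and add that cluster to the core.
If neither is ordinary, do nothing.
\end{enumerate}
The replay stops as soon as $K=S$, which happens at the latest when the main run creates $S$.

Let $\Ord$ be the family of all clusters that are ordinary at some moment of the replay.
Together with the successive cores, these sets form a laminar family.
The selected edges form a tree $Q$ on $S$, and each set of this family induces a subtree of $Q$.
A set $X\in\Ord$ is \emph{dormant} if it is inactive at some moment at which it is an ordinary cluster.
A dormant set has a finite price and is a proper subset of $S$, so its forest $\F_X$ has already been stored.

\emph{Pruning.}
Start with the tree $Q$.
As long as there is a dormant set $X$ such that $\delta(X)$ contains exactly one edge of the current tree, delete the vertices of $X$ from the tree.
No dormant set contains $u$, so this leaves a tree $Q'$ containing $u$.
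Let $X_1,\dots,X_q$ be the inclusion-wise maximal sets among those chosen for deletion.
By laminarity, they partition $S\setminus V(Q')$.
Rooting $Q'$ at $u$ gives the anchored forest
\[
\F_{S,u}=Q'\cup\F_{X_1}\cup\dots\cup\F_{X_q}
\]
on $S$.
We let $\F_S$ be a forest that minimizes $\Psi(\F_{S,u})$ over $u\in S\cap D$.

\emph{An example.}
Place a depot $u$ and two clients $a,a'$ at the points $0,1,4$ of the real line, so that $\ell(a)=1$ and $\ell(a')=3$.
At time $1$, the main run creates $\{u,a\}$.
Its price and its budget are both $2$, so it is inactive.
At time $2$, the edge $aa'$ becomes tight and $S=\{u,a,a'\}$ is created with budget $6$.
In the replay of $(S,u)$, the core takes in $a$ at time $1/2$ and $a'$ at time $3/2$.
Nothing is pruned, and $p(S)=4+3=7$.
Thus $S$ remains active until time $5/2$, although it contains a depot.

\subsection{Properties and Running Time}\label{sec:properties}
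From now on, $y$ and $z$ denote the final values unless a moment is specified.

\begin{lemma}\label{lem:main}
The main run ends after $\OO(|V|)$ merges and deactivations, and the load of each edge $e$ is at most $c(e)$.
A cluster $S$ with $y_S>0$ satisfies $b_y(S)\leq p(S)$, and a cluster $S$ that is ever inactive satisfies $b_y(S)\geq p(S)$.
\end{lemma}
\begin{proof}
An active cluster with a depot reaches its price after finite time unless it is merged earlier.
An active cluster without a depot has an edge to another cluster, and the load of that edge is increasing.
So a next event exists as long as some cluster is active.
There are at most $|V|-1$ merges and at most $2|V|-1$ clusters, each of which is deactivated at most once.

The load of an edge stops increasing when its endpoints are in one cluster, and this happens no later than the time at which it becomes tight.
Finally, once $S$ has been created, $b_y(S)$ changes only through $y_S$, which increases only while $b_y(S)<p(S)$.
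\end{proof}

\begin{lemma}\label{lem:replay}
The replay of $(S,u)$ has the following properties.
\begin{enumerate}
\item[(i)] Each edge $e$ inside $S$ has $z$-load at most $c(e)$, and each selected edge is tight for $z$.
\item[(ii)] If a vertex $v$ enters the core at time $t$, then $\ell(v)\leq2t$.
\item[(iii)] Each $X\in\Ord$ satisfies $z_X\leq y_X$ and $b_z(X)\leq b_y(X)$. If $X$ is dormant, then $p(X)\leq b_z(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
At a given moment, let $r_y(v)$ and $r_z(v)$ be the total values of the sets containing $v$ in the main run and in the replay, respectively.
They are equal while $v$ is outside the core.
Afterwards, $r_z(v)$ increases at rate $1$ and $r_y(v)$ at rate at most $1$.
Hence $r_y(v)\leq r_z(v)\leq t$ at time $t$.
In either process, an edge $vv'$ between different current sets has load $r(v)+r(v')$, and an edge inside a current set receives no further load.

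\emph{(i)}
An edge between two ordinary clusters has the same load in both processes.
It is therefore not overloaded, and it is tight if rule~(b) selects it.
An edge between the core and an ordinary cluster is not overloaded because of rule~(a).
If rule~(b) selects such an edge $e$, its $z$-load is at least its $y$-load, which equals $c(e)$.
So $e$ is tight in this case too.

\emph{(ii)}
An edge $vv'$ selected by time $t$ costs $r_z(v)+r_z(v')\leq2t$, with the values taken at its selection.
The core is connected by such edges and contains the depot $u$.

\emph{(iii)}
Let $X\in\Ord$.
The sets of the replay contained in $X$ are exactly the clusters of the main run contained in $X$.
Those properly contained in $X$ are ordinary for their entire lifetime, so their $y$- and $z$-values agree.
The values $z_X$ and $y_X$ agree as long as $X$ is ordinary, and $z_X$ is constant afterwards.
This proves the first two inequalities.
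If $X$ is dormant, then $y_X$ reaches its final value while $X$ is ordinary.
Thus $b_z(X)=b_y(X)\geq p(X)$ by Lemma~\ref{lem:main}.
\end{proof}

The next lemma shows that the ordinary clusters alone pay for everything in $\Psi(\F_{S,u})$ except one label.

\begin{lemma}\label{lem:prune}
The replay of $(S,u)$ satisfies $\Psi(\F_{S,u})\leq2\sum_{X\in\Ord}z_X+\ell(S)$.
\end{lemma}
\begin{proof}
The edges of $Q'$ are tight, so
\[
c(Q')=\sum_X z_X\,|E(Q')\cap\delta(X)|,
\]
where the sum includes the cores.
Consider a moment at which time advances.
Suppose that $V(Q')$ meets $a$ active and $d$ inactive ordinary clusters.
It also meets the core.
Each of these sets intersects $Q'$ in a subtree, and contracting these subtrees turns $Q'$ into a tree with $a+d$ edges.
The $d$ inactive clusters are dormant and avoid $u$.
Since pruning has ended, each of them has degree at least $2$ in the contracted tree.
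The degrees of the growing sets therefore sum to at most $2(a+d)-2d=2a$.
Integrating over time gives
\[
c(Q')\leq2\sum_{X\in\Ord:\,X\cap V(Q')\neq\emptyset}z_X.
\]
By Lemma~\ref{lem:replay}(iii), each maximal deleted set satisfies $\Psi(\F_{X_j})=p(X_j)\leq b_z(X_j)$.
The sets counted in $b_z(X_j)$ belong to $\Ord$, avoid $V(Q')$, and are different for different $j$.
Adding these bounds and $\ell(V(Q'))\leq\ell(S)$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:time}
The forest $\F$ can be computed in $\OO(k|V|^3)$ time.
\end{lemma}
\begin{proof}
Scanning all edges and clusters finds the next event of the main run in $\OO(|V|^2)$ time.
Hence the main run takes $\OO(|V|^3)$ time apart from the replays.
There are $\OO(k|V|)$ replays, and a replay reads stored prices and forests without starting further replays.

A replay has $\OO(|V|)$ events.
For each vertex $v'\in S\setminus K$, we maintain $\min_{v\in K}(c(vv')-r_z(v))$ and a vertex attaining it.
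These minima all decrease at rate $1$, and they can be updated in $\OO(|V|)$ time for each vertex that enters the core.
With them, the next event is found in $\OO(|V|)$ time.
For pruning, we store for each of the $\OO(|V|)$ dormant sets the number of tree edges leaving it, and we update these counters for each deleted edge.
One replay therefore takes $\OO(|V|^2)$ time.

If the costs are scaled to integers, all prices are integers, and each event at most doubles the common denominator of the values.
So all numbers have polynomial encoding length.
\end{proof}

\section{The Analysis}\label{sec:analysis}
We begin with the cost of $\T_1$ for an arbitrary anchored forest.
Next we show that the forest of Section~\ref{sec:construction} satisfies $\Psi(\F)\leq\opt$.
The theorem then follows from a comparison with $\T_0$.

\subsection{Bounding the Parity Correction}
\begin{lemma}\label{lem:join}
For any anchored forest $\F$ on $V$, the join in line~\ref{line:join} satisfies $\hat c(M)\leq\frac12\opt+\Lambda+R(\F)$.
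\end{lemma}
\begin{proof}
Let $H$ be the multigraph obtained from $\F$ by contracting each part $V_i$.
Let $A$ be a maximal forest of $H$ of minimum $\hat c$-weight.

\emph{(i) The weight of $A$.}
Fix $s\geq0$, and let $H_s$ be the spanning subgraph of $H$ formed by the edges with $\hat c(e)\leq s$.
\emph{Mark} a part if it contains a vertex of label greater than $s$, or if it contains the root of a tree $Q$ of $\F$ with $\ell(V(Q))>s$.

Consider an edge $e_v$ of $\F$ with $\hat c(e_v)>s$.
By \eqref{eq:chat}, we have $\ell(v)>s$, so the part containing the root of the tree of $v$ is marked.
From either endpoint of $e_v$, walk towards this root, and stop at the first vertex that has label greater than $s$ or is the root.
Each edge traversed is the parent edge of a vertex of label at most $s$, so it has $\hat c$-weight at most $s$.
The walk ends in a marked part.
Thus both endpoints of $e_v$ lie in components of $H_s$ that contain marked parts.

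By Property~\ref{prop:kruskal}, the edges of $A$ of weight greater than $s$ form a forest on these components.
Their number is at most the number of marked parts, and hence at most
\[
|\{i:\ell(V_i)>s\}|+|\{\text{trees }Q\text{ of }\F:\ell(V(Q))>s\}|.
\]
Integrating over $s$ yields $\hat c(A)\leq\Lambda+R(\F)$.

\emph{(ii) Completing a subset of $A$ to a join.}
A part has odd degree in $H$ exactly when it contains an odd number of vertices of $\Odd(\F)$.
Each component of $H$ has an even number of such parts and is spanned by a tree of $A$.
So there is a subset $A'\subseteq A$ that has odd degree at exactly these parts.
Viewing $A'$ as a set of edges of $G$, the symmetric difference $W=\Odd(\F)\triangle\Odd(A')$ has an even number of vertices in every part.

If $W\cap V_i\neq\emptyset$, its vertices divide $T_i^*$ into an even number of arcs.
Taking alternate arcs partitions the edges of $T_i^*$ into two $(W\cap V_i)$-joins, one of which costs at most $\frac12c(T_i^*)$.
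The multiset union of these cheaper joins with $A'$ is an $\Odd(\F)$-join.
As $0\leq\hat c\leq c$, its $\hat c$-weight is at most $\frac12\opt+\hat c(A)$.
Removing pairs of repeated edges does not increase this weight, and (i) completes the proof.
\end{proof}

\begin{lemma}\label{lem:repair}
For any anchored forest $\F$ on $V$, we have $c(\T_1)\leq c(\F)+\hat c(M)$.
\end{lemma}
\begin{proof}
The set $B$ is a minimum spanning tree of the graph obtained from $G$ by contracting $E(\F)\setminus E^-$ and identifying all depots.
By Property~\ref{prop:kruskal}, the number of edges of $B$ of cost greater than $s$ equals the number of components without a depot in the graph
\[
\bigl(V,\ (E(\F)\setminus E^-)\cup\{e\in E:c(e)\leq s\}\bigr).
\]
In each such component, choose a vertex $v$ of minimum depth in $\F$.
It is not a root, since roots are depots.
Its parent lies outside the component, so $e_v\in E^-$.
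Moreover, $\ell(v)>s$, because otherwise edges of cost at most $s$ would connect $v$ to a depot.
Hence there are at most $|\{v:e_v\in E^-,\ \ell(v)>s\}|$ such components, and integration gives
\[
c(B)\leq\sum_{e_v\in E^-}\ell(v).
\]
The weights $c$ and $\hat c$ agree on $M\setminus E^-$.
For $e_v\in E^-$, we have $2\ell(v)-c(e_v)<\ell(v)=\hat c(e_v)$.
Consequently,
\[
c(\T_1)\leq c(\F)+c(M\setminus E^-)+\sum_{e_v\in E^-}\bigl(2\ell(v)-c(e_v)\bigr)\leq c(\F)+\hat c(M).\qedhere
\]
\end{proof}

\subsection{Bounding the Forest Cost and Its Labels}
The value of a set that is not closed can be charged to optimal edges crossing it.
Closed sets have no such edges.
The following lemma shows that it suffices to bound the budget of each closed set by the cost of the tours inside it.

\begin{lemma}\label{lem:packing}
Let $S$ be closed, and let $x$ assign nonnegative values to a laminar family $\LL$ of subsets of $S$.
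Assume that each edge $e$ inside $S$ has $x$-load at most $c(e)$, and that $b_x(X)\leq\opt(X)$ for each closed $X\in\LL$ with $x_X>0$.
Then $2\sum_{X\in\LL}x_X\leq\opt(S)$.
\end{lemma}
\begin{proof}
Let $C_1,\dots,C_q$ be the inclusion-wise maximal sets among the closed members of $\LL$ with positive value.
They are pairwise disjoint.
Let $\LL'$ consist of the members of $\LL$ that have positive value and are not contained in any $C_j$.

No $X\in\LL'$ is closed, so some optimal tour has at least two edges in $\delta(X)$.
This tour lies in $S$, because it meets $X$ and $S$ is closed.
It does not lie in any $C_j$, because each $C_j$ is contained in $X$ or disjoint from $X$.
Summing the loads of the edges of all optimal tours in $S\setminus\bigcup_jC_j$, we obtain
\[
2\sum_{X\in\LL'}x_X\leq\opt(S)-\sum_{j=1}^q\opt(C_j).
\]
The remaining members of $\LL$ contribute $\sum_jb_x(C_j)\leq\sum_j\opt(C_j)$.
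\end{proof}

\begin{lemma}\label{lem:price}
Every closed cluster $S$ of the main run satisfies $p(S)\leq\opt(S)$.
\end{lemma}
\begin{proof}
We use induction on $|S|$.
A closed singleton is a depot and has price $0$.
Otherwise, choose $v\in S$ with $\ell(v)=\ell(S)$, and let $u$ be the depot of the optimal tour containing $v$.
Since $S$ is closed, $u\in S$.
Consider the replay of $(S,u)$, and let $t$ be the time at which $v$ enters the core, with $t=0$ if $v=u$.

Let $\LL$ consist of $\Ord$ and the cores that do not contain $v$.
These cores have total value $t$.
None of them is closed, since they contain $u$ but not $v$.
Thus any closed $X\in\LL$ with $z_X>0$ belongs to $\Ord$.
It is a proper subset of $S$, and $y_X\geq z_X>0$.
Lemma~\ref{lem:replay}(iii), Lemma~\ref{lem:main}, and the induction hypothesis give
\[
b_z(X)\leq b_y(X)\leq p(X)\leq\opt(X).
\]
Together with Lemma~\ref{lem:replay}(i), this lets us apply Lemma~\ref{lem:packing} to the restriction of $z$ to $\LL$.
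We obtain
\[
2\sum_{X\in\Ord}z_X+2t\leq\opt(S).
\]
By Lemma~\ref{lem:replay}(ii), we have $\ell(S)=\ell(v)\leq2t$.
Lemma~\ref{lem:prune} now yields
\[
p(S)\leq\Psi(\F_{S,u})\leq2\sum_{X\in\Ord}z_X+\ell(S)\leq\opt(S).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:forest}
The forest computed in line~\ref{line:forest} satisfies $c(\F)+R(\F)\leq\opt$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:main} and~\ref{lem:price}, each closed cluster $X$ with $y_X>0$ has $b_y(X)\leq p(X)\leq\opt(X)$.
Lemma~\ref{lem:packing}, applied to $y$ and the closed set $V$, gives $2\sum_Xy_X\leq\opt$.
The final clusters are inactive and partition $V$.
Summing over them,
\[
c(\F)+R(\F)=\sum_Sp(S)\leq\sum_Sb_y(S)=2\sum_Xy_X\leq\opt.\qedhere
\]
\end{proof}

\subsection{The Approximation Ratio}
The term $\Lambda$ of Lemma~\ref{lem:join} is the only loss that remains.
When it is large, doubling is cheap.

\begin{lemma}\label{lem:double}
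We have $c(\T_0)\leq2\opt-2\Lambda$.
\end{lemma}
\begin{proof}
Remove one copy of a most expensive edge from each optimal tour that has edges.
The edge removed from $T_i^*$ costs at least $\ell(V_i)$, since $T_i^*$ contains a path from each of its vertices to its depot.
The remaining edges form an RSF.
Hence $c(\F_0)\leq\opt-\Lambda$, and $c(\T_0)\leq2c(\F_0)$.
\end{proof}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:main} runs in $\OO(k|V|^3)$ time and returns a solution to the MD-TSP of cost at most
\[
\min\Bigl\{\frac32\opt+\Lambda,\ 2\opt-2\Lambda\Bigr\}\leq\frac53\opt.
\]
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:join}, \ref{lem:repair}, and~\ref{lem:forest} give
\[
c(\T_1)\leq c(\F)+R(\F)+\frac12\opt+\Lambda\leq\frac32\opt+\Lambda.
\]
With Lemma~\ref{lem:double}, it follows that
\[
\min\{c(\T_0),c(\T_1)\}\leq\frac13(2\opt-2\Lambda)+\frac23\Bigl(\frac32\opt+\Lambda\Bigr)=\frac53\opt.
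\]
Line~\ref{line:forest} takes $\OO(k|V|^3)$ time by Lemma~\ref{lem:time}, and line~\ref{line:join} takes $\OO(|V|^3)$ time.
The other steps are spanning tree computations and shortcutting, which take $\OO(|V|^2\log|V|)$ time.
\end{proof}

As noted in the proof of Lemma~\ref{lem:double}, $\ell(V_i)$ is at most the cost of the most expensive edge of $T_i^*$.
If this cost is at most $\varepsilon\,c(T_i^*)$ for every $i$, then $\Lambda\leq\varepsilon\,\opt$, and the algorithm returns a solution of cost at most $(3/2+\varepsilon)\opt$.

\section{Conclusion}\label{sec:conclusion}
We have lowered the approximation ratio of the MD-TSP with an arbitrary number of depots from $1+1/\sqrt2$ to $5/3$.
Prices computed by replay produce a forest that pays for the parity problems caused by its own roots, and edge deletion limits the remaining loss to one label per optimal tour.
Whether the ratio $3/2$, or $3/2+\varepsilon$, can be achieved in polynomial time remains open.
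In our analysis, the whole gap is the additive term $\Lambda$, and the two bounds of Theorem~\ref{thm:main} meet at $\Lambda=\opt/6$.
Further progress along these lines therefore requires a better treatment of optimal tours whose cost is only a few times their largest label.

\end{document}
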